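# Unimodality of Garvan's k-rank for every k, and log-concavity uniformly in k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_k(m,n)$ count the partitions of $n$ with Garvan $k$-rank $m$. We determine the sign of $N_k(m,n)-N_k(m+1,n)$ for all $k\ge3$ and all $m,n\ge 0$. This proves the remaining cases of Zhou's unimodality conjecture, with no computer calculation. We also prove that Zhou's log-concavity conjecture holds for all but finitely many pairs $(k,n)$, and hence in full for every sufficiently large $k$.

## 1. Introduction

Write $(a)_n=(a;q)_n=\prod_{0\le i<n}(1-aq^i)$. For $k\ge1$ and $m\in\mathbb Z$, Garvan [6] defined $N_k(m,n)$ by

$$\sum_{n\ge0}N_k(m,n)q^n=\frac1{(q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j((2k-1)j-1)/2+|m|j}(1-q^j).\tag{1}$$

The case $k=1$ is the Andrews–Garvan crank, and $k=2$ is Dyson's rank. For $k\ge3$, $N_k(m,n)$ counts the partitions of $n$ that have at least $k-1$ successive Durfee squares and $k$-rank $m$. Zhou [12, Conjectures 1.1 and 1.3] made two conjectures.

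**Conjecture A.** Put $n_u(2)=39$, $n_u(3)=10$, and $n_u(k)=k+1$ for $k\ge4$. Then $(N_k(m,n))_{|m|\le n-k}$ is unimodal for all $n\ge n_u(k)$.

**Conjecture B.** For all $k\ge1$ and $n\ge k+71$, the sequence $(N_k(m,n))_{|m|\le n-k-71}$ is log-concave.

### Previous results

For $k\le2$ these questions are settled. Ji and Zang [7] proved unimodality of the crank for $n\ge44$. Bringmann, Man and Rolen [3] proved Conjecture A for $k=2$, using the circle method and computer calculations. Mao, Shi and Zhu [10] proved Conjecture B for $k=1,2$.

For each fixed $k\ge3$, Liu and Zhou [9] proved unimodality, and Zhou [12] proved log-concavity, once $n$ exceeds an unspecified bound depending on $k$. Zhou also checked both conjectures for $k\le10$ and $n\le1000$. In addition, he proved [12, Proposition 1.6] that

$$N_k(m,n)^2>N_k(m-1,n)\,N_k(m+1,n)\tag{2}$$

when $n\ge142+2k$ and $n/2-2k+2\le|m|\le n-k-71$. To our knowledge, neither conjecture was known for any single $k\ge3$.

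### New results

For $m\ge0$ we write throughout
$$\nu=n-m-k+1,\qquad d_k(m,n)=N_k(m,n)-N_k(m+1,n).$$
By (1), $N_k(m,n)=0$ when $\nu<0$.

**Theorem 1.** Let $k\ge3$, $m\ge0$ and $\nu\ge0$. Then $d_k(m,n)>0$, with exactly the following exceptions.

1. If $\nu=1$ or $(k,m,n)=(3,0,9)$, then $d_k(m,n)=-1$.
2. If $\nu\in\{3,5,7\}$ and $(k,m,n)\ne(3,0,9)$, then $d_k(m,n)=0$.
3. If $k=3$ and $(m,n)\in\{(0,13),(0,15),(1,12),(2,13)\}$, then $d_k(m,n)=0$.

Unimodality on $|m|\le n-k$ involves only the differences with $\nu\ge2$. So for $k\ge3$ it fails only at $(k,n)=(3,9)$. Together with [3], this shows that **Conjecture A is true**.

**Theorem 2.** There is an absolute constant $n_0$ such that (2) holds for all $k\ge3$, all $n\ge n_0$ and all $|m|\le n-k-71$.

Conjecture B assumes $n\ge k+71$. It therefore holds for every $k\ge n_0$, and only finitely many pairs $(k,n)$ remain undecided. We do not compute $n_0$, so we do not claim all of Conjecture B.

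### Method

Our approach resembles that of Ding and Sun [4]. They specialize the base $a$ of the ${}_6\phi_5$ Bailey pair to a power of $q$. This turns a theta tail divided by $(q)_\infty$ into a multisum of Andrews–Gordon type, in which a spare factor $1/(1-q)$ absorbs the negative signs.

The same pair with a free variable $z$ gives Garvan's multisum, for which we run a positivity argument in the cone of symmetric unimodal Laurent polynomials. A lemma on $SL_2$-invariants shows that one factor $1/(1-q)$ again suffices. The terms lacking this factor are handled by a telescoping estimate. Sections 2–4 prove Theorem 1, and Sections 5–6 prove Theorem 2.

## 2. The multisum

Fix $k\ge3$ and put
$$\kappa=k-1,\qquad R=\sum_{m,n}N_k(m,n)z^mq^n,\qquad K(x)=\frac1{(1-zx)(1-x/z)}.$$

The ${}_6\phi_5$ Bailey pair relative to $a$ (see [4, §2]) is
$$\alpha_n=\frac{1-aq^{2n}}{1-a}\,\frac{(-1)^nq^{\binom n2}(a)_n(b)_n(c)_n}{(q)_n(aq/b)_n(aq/c)_n}\Big(\frac{aq}{bc}\Big)^n,\qquad \beta_n=\frac{(aq/bc)_n}{(q)_n(aq/b)_n(aq/c)_n}.$$
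The Bailey chain [1] gives
$$\frac1{(aq)_\infty}\sum_{n\ge0}a^{\kappa n}q^{\kappa n^2}\alpha_n=\sum_{n_1\ge\dots\ge n_\kappa\ge0}\frac{a^{\sum n_i}q^{\sum n_i^2}\,\beta_{n_\kappa}}{(q)_{n_1-n_2}\cdots(q)_{n_{\kappa-1}-n_\kappa}}.$$
Take $a=q^2$, $b=zq$ and $c=q/z$. Then for $j\ge1$,
$$K(q)\alpha_{j-1}=(-1)^{j-1}q^{\binom j2}\frac{(1-q^j)(1-q^{2j})}{(1-q)(1-q^2)}K(q^j),\qquad K(q)\beta_{j-1}=\prod_{i=1}^jK(q^i).$$

Multiply the chain identity by $q^\kappa K(q)$. Since $(1-x^2)K(x)=\sum_mx^{|m|}z^m$, the left side becomes $R$. On the right put $s=n_\kappa+1$ and $r_i=n_i-n_\kappa$. We recover Garvan's identity [6]:

$$R=\sum_{s\ge1}q^{\kappa s^2}W_s\prod_{i=1}^sK(q^i),\qquad W_s=\sum_{r_1\ge\dots\ge r_{\kappa}=0}\ \prod_{i=1}^{\kappa-1}\frac{q^{r_i(r_i+2s)}}{(q)_{r_i-r_{i+1}}}.\tag{3}$$

## 3. The unimodal cone

Let $\chi_m=z^{-m}+z^{-m+1}+\dots+z^m$. A Laurent polynomial $\sum c_mz^m$ with $c_m=c_{-m}$ equals $\sum_{m\ge0}(c_m-c_{m+1})\chi_m$. In particular,
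$$R=\sum_{m,n\ge0}d_k(m,n)\,\chi_m\,q^n.$$

For power series whose coefficients are such Laurent polynomials, write $A\succeq B$ if every coefficient of $A-B$ is a nonnegative combination of the $\chi_m$. For series not involving $z$, this is the coefficientwise order. Since $\chi_a\chi_b=\sum_{c=|a-b|}^{a+b}\chi_c$, the set of series $\succeq0$ is closed under products.

Put
$$H(x)=(1+x)K(x)=\sum_{m\ge0}x^m\chi_m.$$
The next lemma uses the classical link between $SL_2$ and unimodality (see [11]).

**Lemma 3.** For every $s\ge1$,
$$\prod_{i=1}^{s-1}(1-x_ix_{i+1})\prod_{i=1}^sH(x_i)\succeq0.$$

*Proof.* Let $SL_2(\mathbb C)$ act on $S=\mathbb C[u_1,v_1,\dots,u_s,v_s]$ by the standard representation on each pair $(u_i,v_i)$. Grade $S$ by the degrees in the $s$ pairs. The polynomials
$$f_i=(u_iv_{i+1}-u_{i+1}v_i)^2\qquad(1\le i<s)$$
are invariant and multihomogeneous. So each multigraded piece of $Q=S/(f_1,\dots,f_{s-1})$ is a finite-dimensional $SL_2$-module.

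In the lexicographic order with $u_1>\dots>u_s>v_1>\dots>v_s$, the leading monomials $u_i^2v_{i+1}^2$ are pairwise coprime. Hence the $f_i$ form a Gröbner basis, and the monomials divisible by no $u_i^2v_{i+1}^2$ form a basis of $Q$. Give $u_i$ and $v_i$ the weights $y_i\xi$ and $y_i/\xi$. The graded character of $Q$ is then
$$\prod_{i=1}^{s-1}(1-y_i^2y_{i+1}^2)\prod_{i=1}^s\frac1{(1-y_i\xi)(1-y_i/\xi)}.$$

Keep the part that is even in every $y_i$, and set $x_i=y_i^2$ and $z=\xi^2$. The result is the series in the lemma. Each of its coefficients is the character of an $SL_2$-module with only even weights, and is therefore a sum of characters $\chi_m$. ∎

Setting $x_i=q^i$ gives
$$G_s:=(q^3;q^2)_{s-1}\prod_{i=1}^sH(q^i)\succeq0.$$
Because $(q;q^2)_s(-q)_s=(q)_{2s}/(q)_s=(q^{s+1})_s$, identity (3) becomes

$$R=\sum_{s\ge1}q^{\kappa s^2}V_sG_s,\qquad V_s=\frac{(1-q)W_s}{(q^{s+1})_s}.\tag{4}$$

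Every term of $W_s$ other than the term $1$ contains a factor $1/(1-q)$. Keeping only the tuples $(r,0,\dots,0)$ with $r\le3$, we get

$$(1-q)W_s\succeq1-q+q^{2s+1}+\frac{q^{4s+4}}{1-q^2}+\frac{q^{6s+9}}{(1-q^2)(1-q^3)}.\tag{5}$$

The negative coefficients of $V_s$ will be absorbed at level $s-1$ by means of the following bound.

**Lemma 4.** For $s\ge2$, $\;G_s\preceq\dfrac{1+q^s}{1-q}\,G_{s-1}$.

*Proof.* Clearing denominators shows that $(x-y)(1-xy)K(x)K(y)=xK(x)-yK(y)$. With $x=q^{s-1}$ and $y=q^s$, this gives
$$(1-q^{2s-1})H(q^{s-1})H(q^s)=\frac{(1+q^s)H(q^{s-1})-q(1+q^{s-1})H(q^s)}{1-q}.$$
Multiply by $Y$, where $Y=1$ for $s=2$ and $Y=(1-q^{2s-3})G_{s-2}$ for $s\ge3$. We obtain
$$G_s=\frac{1+q^s}{1-q}G_{s-1}-q(1+q^{s-1})\frac{Y}{1-q}H(q^s).$$
In both cases $Y/(1-q)\succeq0$, and the lemma follows. ∎

## 4. Proof of Theorem 1

Put $\delta_2=q+q^{13}$, $\delta_3=q+q^{19}$, and $\delta_s=q$ for $s\ge4$. For $s\ge1$ put
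$$C_s=q^{4s+2}\,\delta_{s+1}\,\frac{1+q^{s+1}}{1-q}.$$

**Lemma 5.** We have $V_s+\delta_s\succeq C_s$ for $s\ge2$. Moreover, $[q^M](V_1-C_1)\ge1$ for all $M\ge20$.

*Proof.* Let $U_j=\prod_{i=s+1}^j(1-q^i)^{-1}$, so that $U_s=1$. For $j>s$ we have $U_{j-1}=(1-q^j)U_j$, and hence
$$(1-q+q^{j+1})U_j-(1-q+q^j)U_{j-1}=q^{2j}U_j.$$
Summing over $s<j\le2s$ gives
$$\frac{1-q+q^{2s+1}}{(q^{s+1})_s}=-q+E_s,\qquad E_s=1+q^{s+1}+\sum_{j=s+1}^{2s}q^{2j}U_j.$$
(Monotonicity questions for such products are studied in [5].) For $M>s+1$, the coefficient $[q^M]E_s$ counts the partitions of $M$ into parts from $[s+1,2s]$ whose largest part is repeated. By (5),
$$V_s+q\succeq E_s+X_s,\qquad X_s=\frac{q^{4s+4}}{(1-q^2)(q^{s+1})_s}.$$

*The case $s\ge3$.* Here $C_s=(q^{4s+3}+q^{5s+4})/(1-q)$. So we need one unit in each degree $M\ge4s+3$, and a second unit in each degree $M\ge5s+4$.

For $\ell\ge3$ let $I_\ell=[\ell(s+1)+2,\,2\ell s]$. Every $M\in I_\ell$ has a partition counted by $E_s$ with exactly $\ell$ parts. To see this, write $M=\ell j+r$ with $0\le r<\ell$. If $r\ne1$, take $r$ parts $j+1$ and $\ell-r$ parts $j$. If $r=1$, then $j\ge s+2$, and we take two parts $j+1$, one part $j-1$, and $\ell-3$ parts $j$.

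Since $\ell(s-1)\ge s+2$, the intervals $I_\ell$ cover all integers $M\ge3s+5$. This supplies the first unit.

If $M\ge5s+5$, then $M-4s-4$ is $s+1$ or $s+2$ plus a nonnegative even number. So $X_s$ supplies the second unit. For $M=5s+4$ and $s\ge4$, the second unit comes from $E_s$, because $M\in I_3\cap I_4$. For $M=5s+4$ and $s=3$, it is the term $q^{19}$ of $\delta_3$.

*The case $s=2$.* Here
$$C_2=\frac{q^{11}+q^{14}+q^{29}+q^{32}}{1-q},\qquad E_2=\frac1{1-q^3}+\frac{q^8}{(1-q^3)(1-q^4)}.$$
We have $[q^M]E_2\ge1$ for all $M\ge11$ except $M=13$, which is covered by $\delta_2$. The coefficient $[q^M]X_2$ counts the partitions of $M-12$ into parts $2,3,4$. It is at least $1$ for $M\ge14$. It is at least $4$ for $M\ge29$, since we may use at most one $3$ and any of zero to three $4$'s.

*The case $s=1$.* Using also the last term of (5), we find
$$V_1\succeq-q+\frac{q^8+q^{15}+q^{21}}{(1-q^2)^2}.$$
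So $[q^M]V_1\ge5$ for $M\ge20$, whereas every coefficient of $C_1$ is at most $4$. ∎

**The range $\nu\ge20$.** The coefficients of $C_s$ are nonnegative and nondecreasing, so $C_s\succeq q^{(\kappa-2)(2s+1)}C_s$. With Lemma 4 this gives
$$q^{\kappa s^2}C_sG_s\succeq q^{\kappa(s+1)^2}\delta_{s+1}\frac{1+q^{s+1}}{1-q}G_s\succeq q^{\kappa(s+1)^2}\delta_{s+1}G_{s+1}.$$
By (4) and Lemma 5,
$$R\succeq q^\kappa(V_1-C_1)G_1+\sum_{s\ge1}\Big(q^{\kappa s^2}C_sG_s-q^{\kappa(s+1)^2}\delta_{s+1}G_{s+1}\Big)\succeq q^\kappa(V_1-C_1)G_1.$$
Now $G_1=\sum_mq^m\chi_m$. Comparing coefficients of $\chi_mq^n$ yields
$$d_k(m,n)\ge[q^\nu](V_1-C_1)\ge1\qquad(\nu\ge20).$$

**The range $\nu\le19$.** Let $p$ be the partition function, equal to zero at negative arguments. Put $A_j(M)=p(M)-2p(M-j)+p(M-2j)$ and $h=3k-2+m\ge7$. By (1),
$$d_k(m,n)=A_1(\nu)-A_2(\nu-h)+A_3(\nu-8k+5-2m)-\cdots.$$
For $\nu\le19$ only the first two terms contribute, apart from an extra $+1$ when $(k,m,\nu)=(3,0,19)$. The values needed are these:

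| $M$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $A_1(M)$ | 1 | −1 | 1 | 0 | 1 | 0 | 2 | 0 | 3 | 1 | 4 | 2 | 7 |
| $A_2(M)$ | 1 | 1 | 0 | 1 | 2 | 2 | 3 | 4 | 5 | 7 | 9 | 11 | 15 |

In addition, $A_1(13),\dots,A_1(19)$ equal $3,10,7,14,11,22,17$.

Thus $A_1(\nu)-A_2(\nu-h)$ equals $-1$ when $\nu=1$ or $(\nu,h)=(7,7)$. It vanishes in the other cases with $\nu\in\{3,5,7\}$, and when $(\nu,h)$ is $(9,8)$, $(9,9)$, $(11,7)$ or $(13,7)$. It is positive otherwise. Finally, $h\le9$ means that $k=3$ and $m=h-7$. This gives exactly the list in Theorem 1. ∎

## 5. The limiting profiles

When $k$ grows with $n$, the usual logistic limit shape is replaced by a family of partial theta functions. For $\tau,w\ge0$, not both zero, define
$$\theta(\tau,w)=\sum_{j\ge1}(-1)^{j-1}j\,e^{-\tau(j^2-1)-w(j-1)},\qquad y=e^{-3\tau-w}.$$
Primes on $\theta$ denote derivatives in $w$. Thus $\theta^{(r)}=\sum_{j\ge1}(-1)^{j-1}\phi_r(j)$, where
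$$\phi_r(\zeta)=\zeta(1-\zeta)^re^{-\tau(\zeta^2-1)-w(\zeta-1)}.$$

Let $\Gamma$ be the union of the two rays $\frac12+e^{\pm i\pi/8}[0,\infty)$, oriented upward. On $\Gamma$ we have $|\arg\zeta|\le\pi/8$. We also have $|1/\sin\pi\zeta|\ll e^{-|\zeta|}$ there, because $\pi\sin(\pi/8)>1$. If $\phi$ is entire and decays exponentially in the sector $|\arg\zeta|\le\pi/8$, the residue theorem gives Lindelöf's formula

$$\sum_{j\ge1}(-1)^{j-1}\phi(j)=\frac1{2i}\int_\Gamma\frac{\phi(\zeta)}{\sin\pi\zeta}\,d\zeta.\tag{6}$$

A related integral is used in [10] for $k\le2$.

**Lemma 6.** With absolute implied constants,
$$\theta\asymp1,\qquad|\theta'|+|\theta''|\ll y,\qquad\theta'^2-\theta\theta''\gg y.$$

*Proof.* As $y\to0$, the series gives $\theta=1+O(y)$, $\theta'=2y+O(y^2)$ and $\theta''=-2y+O(y^2)$. This proves the lemma for small $y$.

By (6), the functions $\theta,\theta',\theta''$ extend continuously to the closed quadrant $\tau,w\ge0$. By compactness, it suffices to show that $\theta>0$ and $\theta'^2-\theta\theta''>0$ at each point of that quadrant. For $\tau=0$ these two quantities are $(1+e^{-w})^{-2}$ and $2e^{-w}(1+e^{-w})^{-6}$.

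Now fix $\tau>0$ and put $\Theta(w)=e^{-\tau-w}\theta(\tau,w)$. We must show that $\Theta>0$ and $\Theta\Theta''<\Theta'^2$ on $[0,\infty)$.

*Step 1: an integral representation.* Let $f(u)=\sum_{j\ge1}(-1)^{j-1}j^2e^{-j^2u}$ for $u>0$. By partial fractions (compare [2]), the convolution of the exponential densities $j^2e^{-j^2u}$ for $1\le j\le J$ is
$$2\sum_{j=1}^J(-1)^{j-1}\frac{J!^2}{(J-j)!\,(J+j)!}\,j^2e^{-j^2u}.$$
This tends to $2f(u)$ as $J\to\infty$. Convolutions and pointwise limits preserve log-concavity, so $f$ is nonnegative and log-concave. As $f$ is analytic and is not a multiple of a single exponential, it is positive and strictly log-concave.

Define
$$(\mathcal Lg)(w)=\frac1{\sqrt\pi}\int_0^\infty g(u)\,u^{-1/2}e^{-w^2/(4u)}\,du\qquad(w\ge0).$$
For $\lambda>0$, a standard integral shows that $\mathcal L$ maps $e^{-\lambda^2u}$ to $e^{-\lambda w}/\lambda$. Hence $\Theta=\mathcal Lg$ with $g(u)=f(\tau+u)$. It follows that $\Theta>0$, and that $\Theta'(w)<0$ for $w>0$. Also $\Theta'(0)=-f(\tau)<0$.

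*Step 2: comparison with an exponential.* We count sign changes, as in the theory of total positivity [8]. Fix $w_0\ge0$ and put $\lambda=-\Theta'(w_0)/\Theta(w_0)>0$. Choose $B>0$ with $Be^{-\lambda w_0}/\lambda=\Theta(w_0)$. Set
$$\eta(u)=g(u)-Be^{-\lambda^2u},\qquad D=\mathcal L\eta.$$
Then $D(w_0)=D'(w_0)=0$, and the required inequality is $D''(w_0)<0$. By strict log-concavity of $g$, the function $\eta$ has at most two zeros in $[0,\infty)$. If it has two, it is positive between them and negative outside them.

Suppose first that $w_0>0$, and let $d\rho=u^{-1/2}e^{-w_0^2/(4u)}du$. Then
$$\int\eta\,d\rho=\int\eta\,u^{-1}d\rho=0.$$
So neither $\eta$ nor any product $\eta(u)(u^{-1}-u_1^{-1})$ has constant sign. Therefore $\eta$ has two positive zeros $u_1<u_2$. Integrating $\eta(u)(u^{-1}-u_1^{-1})(u^{-1}-u_2^{-1})$, which is negative away from these zeros, gives $\int\eta\,u^{-2}d\rho<0$. Hence
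$$\sqrt\pi\,D''(w_0)=\int\eta(u)\Big(\frac{w_0^2}{4u^2}-\frac1{2u}\Big)d\rho<0.$$

Suppose next that $w_0=0$. Termwise differentiation gives $D'(0)=-\eta(0)$ and $D''=-\mathcal L(\eta')$. So $\eta(0)=0$. Since $\int\eta\,u^{-1/2}du=0$, there is a second zero $u_1>0$. Integration by parts gives
$$\sqrt\pi\,D''(0)=-\frac12\int_0^\infty\eta\,u^{-3/2}du=-\frac12\int_0^\infty\eta(u)\Big(\frac1u-\frac1{u_1}\Big)u^{-1/2}du<0.\qquad∎$$

## 6. Proof of Theorem 2

The following proposition is a version of [12, Theorem 1.5] that is uniform in $k$.

**Proposition 7.** Put $\beta=\pi/\sqrt{6\nu}$, $\sigma^2=3\beta^3/\pi^2$, $\tau=(k-\frac12)\beta$ and $w=m\beta$. As $\nu\to\infty$, uniformly in $k\ge1$ and $m\ge1$,
$$\log\frac{N_k(m,n)^2}{N_k(m-1,n)N_k(m+1,n)}\sim\sigma^2+\beta^2\,\frac{\theta'^2-\theta\theta''}{\theta^2}.$$

*Proof.* All estimates below are uniform in $k$, in $m$, and in a real variable $x\in[-1,1]$. Put $L=\log(1/\beta)$, $t=\beta+iv$, and
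$$T(x,t)=\sum_{j\ge1}(-1)^{j-1}\frac{\sinh(jt/2)}{\sinh(t/2)}\,e^{-t((k-1/2)(j^2-1)+(m+x)(j-1))}.$$

*Step 1: approximating $T$.* We claim that for $|v|\le\sigma L$ and $r=0,1,2$,

$$\beta^{-r}\partial_x^rT=\theta^{(r)}+o(y)+O(\beta^2).\tag{7}$$

The left side is $\sum_{j\ge1}(-1)^{j-1}\psi_r(j)$, where
$$\psi_r(\zeta)=\frac{\sinh(\zeta t/2)}{\sinh(t/2)}\Big(\frac t\beta\Big)^r(1-\zeta)^re^{-t((k-1/2)(\zeta^2-1)+(m+x)(\zeta-1))}.$$
We have $\psi_r(1)=\phi_r(1)$. For integers $j\ge2$, the inequality $j^2-1\ge3(j-1)$ gives
$$|\psi_r(j)|+|\phi_r(j)|\ll j^3(e^{2\beta}y)^{j-1}.$$
This proves (7) when $y\le\beta^2$.

If $y>\beta^2$, then $\tau,w\le2L$. Since $t/\beta=1+O(\beta^{1/2}L)$, it follows that $\psi_r(\zeta)=(1+o(1))\phi_r(\zeta)$ uniformly for bounded $\zeta$. When $\beta^2<y\le\frac12$, we divide the terms with $j\ge2$ by $y$ and obtain (7) by dominated convergence.

When $y>\frac12$, both $\tau$ and $w$ are bounded. For small $\beta$ we have $|\arg t|\le\pi/8$, so $t\zeta$ and $t\zeta^2$ have positive real part on $\Gamma$. As $m+x\ge0$, we get $|\psi_r|+|\phi_r|\ll|\zeta|^3e^{|\zeta|/2}$ on $\Gamma$. Dominated convergence in (6) now gives an error $o(1)=o(y)$. This proves (7).

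*Step 2: the saddle point.* Let
$$P(t)=\frac{e^{\nu t}(1-e^{-t})}{(e^{-t};e^{-t})_\infty}.$$
For $x\in\{-1,0,1\}$, equation (1) and Cauchy's formula give
$$N_k(m+x,n)=\frac1{2\pi}\int_{-\pi}^{\pi}P(t)e^{-xt}T(x,t)\,dv.$$
We use two standard consequences of the transformation law of Dedekind's eta function [12, Lemma 3.1]:
$$\frac1{(e^{-t};e^{-t})_\infty}\sim\sqrt{\frac t{2\pi}}\,e^{\pi^2/(6t)}\qquad(|v|\le\beta),$$
$$\frac1{(e^{-t};e^{-t})_\infty}\ll\exp\Big(\frac{\pi^2}{6\beta}\max\Big\{\frac1{1+v^2/\beta^2},\frac12\Big\}\Big)\qquad(|v|\le\pi).$$

For $|v|\le\sigma L$ we have $|v|^3/\beta^4\to0$. So the first estimate gives $P(t)/P(\beta)\sim e^{-v^2/(2\sigma^2)}$ in this range. For $\sigma L\le|v|\le\pi$, the second estimate gives $P(t)/P(\beta)\ll e^{-L^2/3}$. For all $v$,
$$|T|\le\sum_{j\ge1}je^{-\beta j(j-1)/2}\ll\beta^{-1}.$$
Hence, for $x\in\{-1,0,1\}$,

$$N_k(m+x,n)=\frac{\sigma P(\beta)}{\sqrt{2\pi}}\,e^{-\beta x}\big(F(x)+O(\beta^4)\big),\tag{8}$$

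where
$$F(x)=\int_{|v|\le\sigma L}T\,d\mu_x,\qquad d\mu_x=\frac{P(t)}{P(\beta)}\,\frac{e^{-ixv}\,dv}{\sigma\sqrt{2\pi}}.$$
The function $F$ is defined for all $x\in[-1,1]$, and it is real by the symmetry $v\mapsto-v$.

*Step 3: differentiating.* On $|v|\le\sigma L$, the density of $\mu_x$ is $1+o(1)$ times a Gaussian density of variance $\sigma^2$. Its moments of orders $0,1,2$ are therefore $1+o(1)$, $o(\sigma)$ and $(1+o(1))\sigma^2$. Also $\int|v|^r\,|d\mu_x|\ll\sigma^r$ for $r\le2$. By (7) and Lemma 6,
$$\begin{aligned}
F&=\theta+o(1),\\
F'&=\int(-ivT+T_x)\,d\mu_x=\beta\theta'+o(\sigma+\beta y),\\
F''&=\int(-v^2T-2ivT_x+T_{xx})\,d\mu_x=-\sigma^2\theta+\beta^2\theta''+o(\sigma^2+\beta^2y).
\end{aligned}$$
Here we used $\beta^3=o(\sigma)$, $\beta^4=o(\sigma^2)$ and $\sigma\beta y\le\sigma^2+\beta^2y$. Thus $F\asymp1$, and
$$-(\log F)''=\sigma^2+\beta^2\frac{\theta'^2-\theta\theta''}{\theta^2}+o(\sigma^2+\beta^2y).$$
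By Lemma 6, the main term is $\gg\sigma^2+\beta^2y$.

Integrating against $1-|x|$ over $[-1,1]$ gives the stated asymptotic for $2\log F(0)-\log F(1)-\log F(-1)$. Passing from $F$ to $N_k$ through (8) changes this by $O(\beta^4)=o(\sigma^2)$. ∎

**Completion of the proof of Theorem 2.** By symmetry we may assume $m\ge0$. The hypothesis on $m$ then says that $\nu\ge72$.

If $m=0$, Theorem 1 gives $N_k(0,n)>N_k(\pm1,n)\ge0$, which implies (2).

Let $m\ge1$. By Proposition 7 and Lemma 6, there is an absolute constant $\nu_0$ such that (2) holds whenever $\nu\ge\nu_0$. Put $n_0=2\nu_0$, and suppose that $n\ge n_0$ and $72\le\nu<\nu_0$. Then
$$3k-2+m\ge n+1-\nu>\nu+2.$$
So only the term $j=1$ of (1) contributes, and
$$N_k(m+x,n)=p(\nu-x)-p(\nu-x-1)\qquad(x=-1,0,1).$$
In this range, (2) is therefore an inequality that depends on $\nu$ alone. The same inequality arises for $k=1$ with the same $\nu$ and arbitrarily large $m$. There it holds by [12, Proposition 1.6], quoted in Section 1. ∎
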